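\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\low}{low}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{introarcs}{Theorem~\ref{thm:arcs}}
\newtheorem*{introbraids}{Theorem~\ref{thm:braids}}

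\title{Arcs, Rigid Modules, and the Geometric Growth of Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The geometric complexity of a braid counts intersections between curves in a punctured disk.
It extends to all simply laced Artin groups, with spherical objects of a triangulated category in the role of arcs,
although there is in general no surface on which to draw them.
We prove that the resulting growth is polynomial in all spherical and affine types.
If $h$ is the Coxeter number, an arc is determined by a label from a finite set together with
$2h-4$ integers in spherical type, or $2h-2$ integers in affine type, whose sum is its complexity.
In spherical type, the number of group elements of complexity at most $k$, modulo the Garside element, is $O(k^{2h-4})$.
For all other graphs, we show that the growth is subexponential.
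\end{abstract}

\section{Introduction}

The size of a braid can be measured with words or with curves.
Word length makes sense in any Artin group, and leads to exponential growth.
In spherical type, the growth series for the Garside generators is rational~\cite{Cha}.

The measure based on curves is the geometric complexity of Dynnikov and Wiest~\cite{DW}.
One applies the braid to a diameter of the punctured disk,
and counts how often the result must meet the vertical lines that separate the punctures.
Jug\'e~\cite{Jug} initiated the enumeration of braids by this complexity.
He encoded tight curve diagrams by a fixed number of integers,
and deduced that the braid group $B_n$ has $O(k^{2n-4})$ elements of complexity $k$.
He also computed the generating function of $B_3$, which involves the Euler totient and is not holonomic.

It is natural to ask whether this polynomial growth is a feature of the disk or a feature of Artin groups.
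The question has a precise meaning.
Following Khovanov and Seidel~\cite{KS}, arcs in the disk can be identified with objects of a triangulated category,
and intersection numbers with dimensions.
The category and the dimensions exist for every graph $\Gamma$.
They provide the Artin group of $\Gamma$ with a set of \emph{arcs} and with a \emph{norm} (Definition~\ref{def:arc}).

What is missing is the surface.
For instance, the groups of types $E_6$, $E_7$ and $E_8$ have no geometric embedding in a mapping class group~\cite{Waj}.
Nor is polynomial growth a formal matter.
In the automorphism group of the free group $\langle x,y,z\rangle$, which contains $B_3$,
the maps $z \mapsto z\,w(x,y)$ give exponentially many elements whose images of the generators have total length at most $k$.

The closest earlier work that we know is due to Bapat, Deopurkar and Licata~\cite{BDL}.
They parametrise arcs by their Harder--Narasimhan multiplicities in type $A$ and in rank two.
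In general, they prove that the \emph{ordered list} of Harder--Narasimhan factors determines an arc,
and leave open whether the multiplicities do.
The ordered list may have length comparable to the norm, so it gives only an exponential bound.

Our main result is that a bounded number of integers suffices in all spherical and affine types.

\begin{introarcs}
Let $\Gamma_0$ be a Dynkin graph of type $A$, $D$ or $E$, with Coxeter number $h$.
Assume either that $\Gamma = \Gamma_0 \neq A_1$ and $d = 2h-4$,
or that $\Gamma$ is the extended Dynkin graph of $\Gamma_0$ and $d = 2h-2$.
There exist a finite set $C$ and an injection from the set of arcs of $\Gamma$ into $C \times \NN^d$
under which the norm becomes the sum of the $d$ integers.
In particular, there are at most $|C|\binom{k+d-1}{d-1}$ arcs of norm $k$.
\end{introarcs}

The value of $d$ is optimal in types $A$ and $\widetilde A$, and Jug\'e's exponent $2n-4$ is the case $h=n$.
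In affine type, the theorem implies that the number of curve diagrams also grows polynomially.
In spherical type, we obtain the same exponent for the group as for its arcs.

\begin{introbraids}
Let $\Gamma$ be a Dynkin graph with $r \geq 2$ vertices and Coxeter number $h$.
Let $N(k)$ be the number of elements of norm at most $k$ in its Artin group, modulo powers of the Garside element.
Then $N(k) = O(k^{2h-4})$.
If $r \geq 3$, there exists a real number $\delta \leq 2h-4$ such that $N(k) = k^{\delta+o(1)}$.
\end{introbraids}

For an arbitrary graph with $r$ vertices we prove only a weaker bound, $\exp(O(k^{r/(r+1)}))$.
It is still enough to show that the generating function of arcs is either rational
or has the unit circle as a natural boundary.

The proofs use two ideas.
First, an arc is a complex of modules, and we forget everything except the direct sum of its cohomology modules.
This sum is rigid, and rigidity allows us to recover the arc.
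Second, the sum is annihilated by an ideal attached to an element $w$ of the Coxeter group,
and the length of $w$ is the number of integers needed to describe it.
We show that, when the Artin group acts, $w$ can be kept in a fixed conjugacy class (Theorem~\ref{thm:class}).
The numbers $2h-4$ and $2h-2$ then arise from two finite classes:
rotations of order three, and translations by roots.

\section{Artin Groups, Modules and Arcs}

This section fixes notation and gathers the standard facts that we use.

\subsection{Artin Groups}

Let $\Gamma$ be a finite connected graph without loops, with vertex set $I$ of size $r \geq 2$.
Multiple edges are allowed.
The \emph{Artin group} $A$ has generators $\sigma_i$ ($i \in I$).
Two of them commute if their vertices are not adjacent,
and satisfy $\sigma_i\sigma_j\sigma_i = \sigma_j\sigma_i\sigma_j$ if their vertices are joined by exactly one edge.
We call the elements of $A$ \emph{braids}.

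The Coxeter group $W$ is the quotient of $A$ by the relations $\sigma_i^2=1$.
We denote its generators by $s_i$ and its length function by $\ell$.
Each $w \in W$ lifts, through any reduced word, to a braid $\sigma_w$.
Its descent sets are
\[L(w) = \{i : \ell(s_iw) < \ell(w)\}, \qquad R(w) = \{i : \ell(ws_i) < \ell(w)\}.\]
The group $W$ acts by reflections on the lattice with basis $(\alpha_i)_{i \in I}$.
It preserves the even symmetric form for which $(\alpha_i,\alpha_i) = 2$
and, if $i \neq j$, $-(\alpha_i,\alpha_j)$ is the number of edges between $i$ and $j$.

\subsection{Modules}

Let $\Lambda$ be the completed preprojective algebra, over $\CC$, of the graph $\Gamma$,
or of its extended graph if $\Gamma$ is a Dynkin graph.
Each vertex $i$ gives an idempotent $e_i$ and a one-dimensional simple module $S_i$.
The annihilator of $S_i$ is the ideal $J_i = \Lambda(1-e_i)\Lambda$, which satisfies $J_i^2 = J_i$.

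By \emph{module} we mean a finite-dimensional left $\Lambda$-module whose composition factors are among the $S_i$ with $i \in I$.
We write $[M]$ for the dimension vector of $M$, so that $[S_i] = \alpha_i$,
and we write $\hom$ and $\ext^1$ for the dimensions of $\Hom$ and $\Ext^1$.
Let $\calD$ be the full subcategory of the bounded derived category of $\Lambda$
formed by the complexes whose cohomology groups are modules.

The following facts can be found in~\cite[\S III.1]{BIRS} and~\cite[\S\S4--5]{BKT}.
Item (ii) is due to Crawley-Boevey~\cite{CB}.

\begin{theorem}\label{thm:facts}~
\begin{itemize}
\item[(i)] For $X,Y \in \calD$, the spaces $\Hom(X,Y)$ and $\Hom(Y,X[2])$ are finite-dimensional and dual to each other.
In particular, $\Ext^p(M,N) = 0$ for all modules $M,N$ and all $p > 2$.
\item[(ii)] For all modules $M,N$, we have $\hom(M,N) + \hom(N,M) - \ext^1(M,N) = ([M],[N])$.
\item[(iii)] If $w = s_{i_1}\cdots s_{i_\ell}$ is reduced, the ideal $J_w = J_{i_1}\cdots J_{i_\ell}$ depends only on $w$.
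It has projective dimension at most $1$ on either side.
\item[(iv)] The functors $J_i \otimes^{\mathbf L}_\Lambda -$ are autoequivalences of $\calD$.
They define an action of $A$ on isomorphism classes of objects, in which $\sigma_w$ acts as $J_w \otimes^{\mathbf L}_\Lambda -$.
\item[(v)] We have $\sigma_i S_i \cong S_i[1]$.
If $i \notin L(w)$, then $\sigma_w^{-1}S_i$ is a module, with dimension vector $w^{-1}(\alpha_i)$.
\end{itemize}
\end{theorem}

By (v), if $i \in L(w)$ then $\sigma_w^{-1}S_i[1]$ is a module, with dimension vector $-w^{-1}(\alpha_i)$.

Reversing arrows defines an anti-automorphism of $\Lambda$, which sends $J_w$ to $J_{w^{-1}}$.
Combined with linear duality, it gives a contravariant involution $X \mapsto X^*$ of $\calD$.
This involution fixes each $S_i$ and satisfies $(\sigma_iX)^* \cong \sigma_i^{-1}X^*$.
We call it the \emph{mirror symmetry}.
Applied to (v), it shows that $\sigma_wS_i$ is a module with dimension vector $w(\alpha_i)$ whenever $i \notin R(w)$.

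\subsection{Arcs and Curve Diagrams}

\begin{definition}[Arcs and norms]\label{def:arc}
For $X \in \calD$, we put $H(X) = \bigoplus_p H^p(X)$, viewed as an ungraded module, and $\|X\| = \dim H(X)$.
An \emph{arc} is an object of the form $\beta S_i$, with $\beta \in A$ and $i \in I$.
Arcs are counted up to isomorphism and shift.
The \emph{curve diagram} of a braid $\beta$ is the family of arcs $(\beta S_i)_{i \in I}$,
and its \emph{norm} is $\|\beta\| = \sum_i \|\beta S_i\|$.
\end{definition}

Every object $X$ is an iterated extension of $\|X\|$ shifted simple modules,
and the norm is subadditive on exact triangles. Hence
\begin{equation}\label{eq:submult}
\|\beta X\| \leq \|\beta\|\,\|X\| \quad\text{and}\quad \|\beta\gamma\| \leq \|\beta\|\,\|\gamma\|.
\end{equation}

Let us explain the vocabulary; the proofs do not depend on this paragraph.
If $\Gamma = A_{n-1}$, arcs correspond to isotopy classes of simple arcs between two punctures of the $n$-punctured disk.
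The $i$-th entry of $[H(X)]$ is the minimal number of intersections with the $i$-th vertical line~\cite{KS,BDL}.
Thus $\|\beta\|$ is the diagrammatic norm of~\cite{Jug}, except that the two arcs ending on the boundary are omitted.
If $\Gamma = \widetilde A_{n-1}$, the disk is replaced by an annulus with $n$ punctures~\cite{GTW}.
In these two cases, Mirzakhani's theorem~\cite{Mir}, applied to curves that surround two punctures,
shows that the number of arcs of norm at most $k$ has order $k^{2n-4}$ and $k^{2n-2}$ respectively.

\section{The Cohomology of an Arc}

In this section and the next one, the graph $\Gamma$ is arbitrary.

\subsection{Rigid Modules}

A module $M$ is \emph{rigid} if $\Ext^1(M,M) = 0$.
The next three lemmas are known, and we include their short proofs.
The first one goes back to Mukai, and the third one is an argument of Ishii and Uehara~\cite{IU}.

\begin{lemma}\label{lem:mukai}
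Let $0 \to P \to M \to Q \to 0$ be an exact sequence of modules with $\Hom(P,Q) = 0$.
If $M$ is rigid, then so are $P$ and $Q$.
\end{lemma}

\begin{proof}
Every endomorphism of $M$ preserves $P$, so there is an exact sequence
\[0 \to \Hom(Q,P) \to \End M \to \End P \oplus \End Q \to \Ext^1(Q,P).\]
By Theorem~\ref{thm:facts}(ii), it gives $\hom(M,M) \geq \hom(P,P) + \hom(Q,Q) + ([P],[Q])$.
Multiplying by $2$ and subtracting $([M],[M])$, we obtain $\ext^1(M,M) \geq \ext^1(P,P) + \ext^1(Q,Q)$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $P$ and $Q$ be modules.
Up to isomorphism, at most one rigid module $M$ fits in an exact sequence $0 \to P \to M \to Q \to 0$.
\end{lemma}

\begin{proof}
Consider the block triangular module structures on the space $P \oplus Q$ whose diagonal blocks are $P$ and $Q$.
They form an affine space $Z$, because the preprojective relations are linear in the remaining block.
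By Voigt's lemma~\cite{Gab}, the isomorphism class of a rigid module is open in the variety of modules with its dimension vector.
Each rigid extension therefore occupies a non-empty Zariski open subset of $Z$, and any two such subsets meet.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $X$ is an arc, then $H(X)$ is rigid.
\end{lemma}

\begin{proof}
Consider the spectral sequence
\[E_2^{p,q} = \bigoplus_j \Ext^p(H^j(X),H^{j+q}(X)) \Longrightarrow \Hom(X,X[p+q]).\]
Its abutment has total dimension $2$, since this is the case for $X = S_i$.
It is concentrated in the columns $p = 0,1,2$, so the column $p=1$ survives entirely.
The identity of $X$ gives a non-zero element of $E_\infty^{0,0}$.
Hence $\ext^1(H(X),H(X)) \leq 1$.
This number is even by Theorem~\ref{thm:facts}(ii), so it is zero.
\end{proof}

\subsection{The Effect of a Generator}

For a module $M$, put $F_iM = J_i \otimes_\Lambda M$.
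The functor $F_i$ is right exact, and the equality $J_i^2 = J_i$ gives
\begin{equation}\label{eq:F}
F_iS_i = 0 \quad\text{and}\quad J_i\,F_iM = F_iM.
\end{equation}
The module $\Tor_p(\Lambda/J_i,M)$ is a direct sum of $\dim \Ext^p(M,S_i)$ copies of $S_i$.
For $p=1$, this yields an exact sequence
\begin{equation}\label{eq:mult}
0 \to S_i^{\,\ext^1(M,S_i)} \to F_iM \to J_iM \to 0.
\end{equation}
For $p=2$, together with Theorem~\ref{thm:facts}(i), it yields $\Tor_1(J_i,M) \cong S_i^{\,\hom(S_i,M)}$.

Since $J_i$ has projective dimension at most $1$, every $X \in \calD$ gives exact sequences
\[0 \to F_iH^p(X) \to H^p(\sigma_iX) \to \Tor_1(J_i,H^{p+1}(X)) \to 0.\]
They are the counterpart, for modules, of Park's braid action on extended crystals~\cite{Park}; see also~\cite{BK}.
Adding them over all degrees, we obtain
\begin{equation}\label{eq:step}
0 \to F_iH(X) \to H(\sigma_iX) \to S_i^{\,a} \to 0, \qquad a = \hom(S_i,H(X)).
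\end{equation}

\begin{proposition}\label{pro:determined}
Two arcs $X$ and $Y$ such that $H(X) \cong H(Y)$ are isomorphic up to a shift.
\end{proposition}

\begin{proof}
The outer terms of~\eqref{eq:step} are the same for $X$ and for $Y$,
and the middle terms are rigid by Lemma~\ref{lem:rigid}.
Lemma~\ref{lem:unique} gives $H(\sigma_iX) \cong H(\sigma_iY)$.
By mirror symmetry, we also have $H(\sigma_i^{-1}X) \cong H(\sigma_i^{-1}Y)$.
By induction, $H(\beta X) \cong H(\beta Y)$ for every braid $\beta$.
Choose $\beta$ such that $\beta X$ is a simple module $S_j$.
Then $H(\beta Y) \cong S_j$, so $\beta Y$ is a shift of $S_j$.
\end{proof}

\section{Coordinates for Arcs}

\subsection{From Modules to Coordinates}

\begin{definition}[Coordinates]
Fix a reduced word $s_{i_1}\cdots s_{i_\ell}$ for each $w \in W$.
Let $M$ be a module such that $J_wM = 0$.
Put $M_\ell = M$ and $M_{p-1} = J_{i_p}M_p$ for $1 \leq p \leq \ell$, so that $M_0 = 0$.
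The \emph{$w$-coordinates} of $M$ are the integers $x_p = \dim(M_p/M_{p-1})$.
\end{definition}

Their sum is $\dim M$.
They are a version of the string coordinates on Demazure crystals~\cite{Kas},
and such filtrations are used in~\cite{GLS}.

\begin{proposition}\label{pro:coordinates}
A rigid module annihilated by $J_w$ is determined, up to isomorphism, by its $w$-coordinates.
\end{proposition}

\begin{proof}
The quotient $M_p/M_{p-1}$ is the sum of $x_p$ copies of $S_{i_p}$.
Since $J_{i_p}M_{p-1} = M_{p-1}$, we have $\Hom(M_{p-1},S_{i_p}) = 0$.
Lemma~\ref{lem:mukai} shows, by descending induction, that every $M_p$ is rigid.
Lemma~\ref{lem:unique} then shows that $M_p$ is determined by $M_{p-1}$ and $x_p$.
\end{proof}

\subsection{How Many Coordinates Are Needed?}

A priori, each generator applied to an arc could force us to use a longer element $w$.
The following result controls this growth, and is the core of the paper.

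\begin{theorem}\label{thm:class}
Let $X$ be an arc, and let $w \in W$ be such that $J_wH(X) = 0$.
Each of the modules $H(\sigma_iX)$ and $H(\sigma_i^{-1}X)$ is annihilated by $J_w$ or by $J_{s_iws_i}$.
Consequently, for every braid $\beta$, there exists a conjugate $w'$ of $w$ such that $J_{w'}H(\beta X) = 0$.
\end{theorem}

\begin{proof}
The mirror symmetry exchanges $\sigma_i$ with $\sigma_i^{-1}$, and $w$ with $w^{-1}$.
It is therefore enough to treat $\sigma_i$.
Put $H = H(X)$ and $H' = H(\sigma_iX)$, and let $a = \hom(S_i,H)$ as in~\eqref{eq:step}.

\medskip
\noindent\emph{Case 1: $a > 0$.}
We show that $H'$ embeds in a direct sum of copies of $H$, which implies that $J_wH' = 0$.

Let $b = \ext^1(H,S_i)$. A basis of $\Ext^1(H,S_i)$ defines an extension
\[0 \to S_i^{\,b} \to E \to H \to 0\]
whose connecting map $\Hom(S_i^{\,b},S_i) \to \Ext^1(H,S_i)$ is onto.
Since $\Ext^1(S_i,S_i) = 0$, it follows that $\Ext^1(E,S_i) = 0$.
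By duality, $\Ext^1(S_i,E) = 0$ as well.

The right exactness of $F_i$ and~\eqref{eq:F} give $F_iE \cong F_iH$.
Hence~\eqref{eq:mult}, applied to $E$, provides an embedding $F_iH \to E$.
Because $\Ext^1(S_i^{\,a},E) = 0$, this embedding extends along~\eqref{eq:step} to a map $H' \to E$.
Together with the projection $H' \to S_i^{\,a}$, this map embeds $H'$ in $E \oplus S_i^{\,a}$.

Since $a > 0$, the module $S_i$ embeds in $H$.
Since $H$ is rigid, the resulting embedding $S_i^{\,b} \to H^{\oplus b}$ extends to $E$.
Together with the projection $E \to H$, this embeds $E$ in $H^{\oplus (b+1)}$.
Thus $H'$ embeds in $H^{\oplus (a+b+1)}$.

\medskip
\noindent\emph{Case 2: $a = 0$.}
Here $H' = F_iH$.
Let $v$ be the shorter of the two elements $w$ and $ws_i$.
Then $J_vJ_i \subseteq J_w$, so $J_v$ annihilates $J_iH$.
By~\eqref{eq:mult}, the submodule $J_vH'$ is a sum of copies of $S_i$, and therefore $J_iJ_vH' = 0$.
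In other words, $J_xH' = 0$, where $x$ is the longer of $v$ and $s_iv$.

By~\eqref{eq:F}, we have $J_iH' = H'$.
One of the two ideals $J_x$ and $J_{xs_i}$ is obtained from the other by right multiplication by $J_i$,
so both of them annihilate $H'$.
Finally, the pair $\{x,xs_i\}$ is either $\{w,ws_i\}$ or $\{s_iw,s_iws_i\}$.
It contains $w$ or $s_iws_i$, as required.
\end{proof}

\section{Counting Arcs and Braids}

\subsection{A First Example: Three Strands}

Let $\Gamma = A_2$, so that $A = B_3$.
The set $\{s_1s_2,s_2s_1\}$ is a conjugacy class of $W$, and $J_{s_1s_2}$ annihilates both simple modules.
By Theorem~\ref{thm:class} and Propositions~\ref{pro:determined} and~\ref{pro:coordinates},
an arc of norm $k$ is determined by an element of this class and two integers with sum $k$.
This agrees with the classical description of arcs by their slopes $\pm p/q$.
The slopes show that the exact count is $2\varphi(k)$, where $\varphi$ is the Euler totient.

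\subsection{Arcs in Spherical and Affine Types}

\begin{theorem}\label{thm:arcs}
Let $\Gamma_0$ be a Dynkin graph of type $A$, $D$ or $E$, with Coxeter number $h$.
Assume either that $\Gamma = \Gamma_0 \neq A_1$ and $d = 2h-4$,
or that $\Gamma$ is the extended Dynkin graph of $\Gamma_0$ and $d = 2h-2$.
There exist a finite set $C$ and an injection from the set of arcs of $\Gamma$ into $C \times \NN^d$
under which the norm becomes the sum of the $d$ integers.
In particular, there are at most $|C|\binom{k+d-1}{d-1}$ arcs of norm $k$.
\end{theorem}

\begin{proof}
We construct a finite set $C \subseteq W$, stable under conjugation, with two properties:
\begin{itemize}
\item[(a)] each generator $s_j$ occurs in a reduced word of some $w \in C$;
\item[(b)] each $w \in C$ has length at most $d$.
\end{itemize}
This is enough.
Indeed, (a) implies that $J_wS_j = 0$.
By Theorem~\ref{thm:class}, we can then choose, for each arc $X$, an element $w \in C$ such that $J_wH(X) = 0$.
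We map $X$ to $w$ and to the $w$-coordinates of $H(X)$, padded with zeros.
This map is injective by Lemma~\ref{lem:rigid} and Propositions~\ref{pro:determined} and~\ref{pro:coordinates}.

Let $\Phi$ be the root system of $\Gamma_0$. For each $\alpha \in \Phi$, we have
\begin{equation}\label{eq:roots}
\sum_{\gamma \in \Phi} (\gamma,\alpha)^2 = 4h.
\end{equation}
Indeed, the quadratic form $x \mapsto \sum_\gamma (\gamma,x)^2$ is invariant under the Weyl group, hence proportional to $(x,x)$.
Since $|\Phi|$ is $h$ times the rank, taking traces shows that the ratio is $2h$.
Recall also that $(\gamma,\alpha) \in \{-1,0,1\}$ unless $\gamma = \pm\alpha$.

\medskip
\noindent\emph{Spherical type.}
Let $C$ be the set of conjugates of the products $s_is_j$ with $i$ and $j$ adjacent.
Property (a) is clear.
An element $w \in C$ is a rotation of order three, in a plane spanned by three roots $\rho_1,\rho_2,\rho_3$ with sum zero.
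For $\gamma \in \Phi$, put $q(\gamma) = \sum_{t=1}^3 (\gamma,\rho_t)^2$.

The six roots $\pm\rho_t$ satisfy $q = 6$.
For any other root $\gamma$, the three integers $(\gamma,\rho_t)$ belong to $\{-1,0,1\}$ and have sum zero.
Thus $q(\gamma) = 0$ if $w$ fixes $\gamma$, and $q(\gamma) = 2$ otherwise.
By~\eqref{eq:roots}, the sum of all $q(\gamma)$ is $12h$.
Hence $w$ moves exactly $6 + (12h-36)/2 = 6h-12$ roots, which form $2h-4$ orbits of size three.

The length of $w$ is the number of positive roots that $w$ sends to negative roots.
An orbit of size three contains at most one such root.
Therefore $\ell(w) \leq 2h-4$.

\medskip
\noindent\emph{Affine type.}
Here $W$ is the semidirect product of the root lattice of $\Phi$ by its Weyl group.
Let $C$ be the set of translations $t_\alpha$ with $\alpha \in \Phi$.
It is finite and stable under conjugation.
Proper standard parabolic subgroups of $W$ are finite and $t_\alpha$ has infinite order, which gives (a).
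The length formula of Iwahori and Matsumoto~\cite{IM} and~\eqref{eq:roots} give
\[\ell(t_\alpha) = \sum_{\gamma \in \Phi^+} |(\gamma,\alpha)| = \sum_{\gamma \in \Phi^+} (\gamma,\alpha)^2 - 2 = 2h-2. \qedhere\]
\end{proof}

The values of $d$ are the following.
\begin{center}
\begin{tabular}{l|ccccc}
$\Gamma_0$ & $A_{n-1}$ & $D_n$ & $E_6$ & $E_7$ & $E_8$ \\ \hline
spherical type & $2n-4$ & $4n-8$ & $20$ & $32$ & $56$ \\
affine type & $2n-2$ & $4n-6$ & $22$ & $34$ & $58$
\end{tabular}
\end{center}

Since a curve diagram consists of $r$ arcs, we obtain the following consequence.

\begin{corollary}
In spherical and affine types, there are $O(k^{rd})$ curve diagrams of norm at most $k$.
\end{corollary}

\subsection{Braids in Spherical Type}

We now assume that $\Gamma$ is a Dynkin graph, and remove the factor $r$ from the exponent.
Let $w_0$ be the longest element of $W$, and let $\Delta = \sigma_{w_0}$ be the Garside element.
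By Theorem~\ref{thm:facts}(v), $\Delta^{-1}$ permutes the simple modules up to a shift.
Hence the norm is constant on each coset $\beta\langle\Delta\rangle$, and these cosets are what we count.

\begin{theorem}\label{thm:braids}
Let $\Gamma$ be a Dynkin graph with $r \geq 2$ vertices and Coxeter number $h$.
Let $N(k)$ be the number of elements of norm at most $k$ in its Artin group, modulo powers of the Garside element.
Then $N(k) = O(k^{2h-4})$.
If $r \geq 3$, there exists a real number $\delta \leq 2h-4$ such that $N(k) = k^{\delta+o(1)}$.
\end{theorem}

The proof takes four steps. Its aim is to encode a braid by a single arc of comparable norm.

\subsubsection{Step 1: Padding Normal Forms}

A sequence $(w_1,\ldots,w_t)$ of elements of $W \setminus \{1,w_0\}$ is \emph{normal}
if $R(w_p) \subseteq L(w_{p+1})$ for all $p < t$.
By Garside theory~\cite{Cha}, the map $(w_1,\ldots,w_t) \mapsto \sigma_{w_1}\cdots\sigma_{w_t}\langle\Delta\rangle$
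is a bijection from normal sequences, including the empty one, to cosets.
We identify a normal sequence with the braid $\sigma_{w_1}\cdots\sigma_{w_t}$.
The next lemma is due to Bestvina~\cite{Bes}.

\begin{lemma}\label{lem:connected}
For all $w,w' \in W \setminus \{1,w_0\}$, some normal sequence starts with $w$ and ends with $w'$.
\end{lemma}

\begin{proof}
Suppose that the last term of a normal sequence has right descent set $K$, and let $j \notin K$ be adjacent to $K$.
Let $w_K$ be the longest element of $\langle s_i : i \in K\rangle$.
We may append the term $w_Ks_j$.
Its right descent set consists of $j$ and of the vertices of $K$ not adjacent to $j$.
So this move does not increase $|K|$, and makes $j$ an isolated vertex of $K$.

If $K$ has other vertices, repeat the move along a shortest path from $j$ towards them.
This eventually decreases $|K|$.
We can therefore reach a term whose right descent set is a singleton $\{i\}$.
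Choose $i' \in L(w')$.
The product $s_i \cdots s_{i'}$ along the path from $i$ to $i'$ has descent sets $L = \{i\}$ and $R = \{i'\}$.
We append this product, and then $w'$.
\end{proof}

Number the vertices so that $2$ is adjacent to $1$, and also to $3$ if $r \geq 3$.
Put $u = s_2s_1s_3$ if $r \geq 3$, and $u = s_2$ if $r = 2$.
Let $\calP$ be the set of normal sequences that start with $u$ and end with $s_1s_2$.
It is closed under concatenation, because $R(s_1s_2) = \{2\} = L(u)$.
Let $P(k)$ be the number of its elements of norm at most $k$.

By Lemma~\ref{lem:connected}, every normal sequence $\beta$ extends to an element $x\beta y$ of $\calP$,
where $x$ and $y$ belong to a fixed finite set.
By~\eqref{eq:submult}, there is therefore a constant $c$ such that
\begin{equation}\label{eq:NP}
P(k) \leq N(k) \leq c\,P(ck).
\end{equation}

\subsubsection{Step 2: The Lowest Cohomology}

This step adapts the faithfulness argument of Brav and Thomas~\cite{BT}, and keeps track of multiplicities.
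For a non-zero object $X$, let $\low X$ be the least degree in which $X$ has non-zero cohomology. Put
\[m_i(X) = \hom(S_i,H^{\low X}(X)), \qquad D(X) = \{i : m_i(X) > 0\}, \qquad m(X) = \min_{i \in D(X)} m_i(X).\]

\begin{lemma}\label{lem:low}
Let $w \neq 1$ be such that $R(w) \subseteq D(X)$. Then
\[\low(\sigma_wX) = \low X - 1, \qquad D(\sigma_wX) = L(w), \qquad m(\sigma_wX) \geq m(X).\]
If $r \geq 3$ and $w = u$, then $m(\sigma_wX) \geq 2m(X)$.
\end{lemma}

\begin{proof}
We may assume that $\low X = 0$.
Since $J_w$ has projective dimension at most $1$, the object $\sigma_wX$ has no cohomology in degrees below $-1$.
With $B_i = \sigma_w^{-1}S_i[1]$, it follows that
\[\Hom(S_i,H^{-1}(\sigma_wX)) = \Hom(S_i[1],\sigma_wX) = \Hom(B_i,X).\]
If $i \notin L(w)$, then $B_i$ is concentrated in degree $-1$, and this space is zero.

If $i \in L(w)$, then $B_i$ is a non-zero module, and the space is $\Hom(B_i,H^0(X))$.
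Let $S_j$ be a simple quotient of $B_i$.
We have $J_w \otimes B_i = H^0(S_i[1]) = 0$, and hence $J_w \otimes S_j = 0$.
So $\sigma_wS_j$ is not a module, which forces $j \in R(w) \subseteq D(X)$.
Therefore $\hom(B_i,H^0(X)) \geq m_j(X) \geq m(X)$.
This proves the first three assertions.

Finally, let $w = s_2s_1s_3$.
Then $L(w) = \{2\}$, $R(w) = \{1,3\}$ and $B_2 = (\sigma_1\sigma_3)^{-1}S_2$.
For $j \in \{1,3\}$, we have
\[\Hom(B_2,S_j) = \Hom(S_2,\sigma_1\sigma_3S_j) = \Ext^1(S_2,S_j) \neq 0.\]
Thus $S_1 \oplus S_3$ is a quotient of $B_2$, and $m_2(\sigma_wX) \geq m_1(X) + m_3(X) \geq 2m(X)$.
\end{proof}

\subsubsection{Step 3: One Arc Determines the Braid}

\begin{lemma}\label{lem:inject}
The map $\beta \mapsto \beta S_2$ is an injection from $\calP$ into the set of arcs up to shift.
\end{lemma}

\begin{proof}
Let $\calQ$ consist of the empty sequence and of the normal sequences $(w_1,\ldots,w_t)$ with $R(w_t) = \{2\}$.
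For such a sequence $\beta$, Lemma~\ref{lem:low} gives $\low(\beta S_2) = -t$,
and $D(\beta S_2) = L(w_1)$ if $t \geq 1$.

We claim that two elements $\beta,\beta' \in \calQ$ with $\beta S_2 \cong \beta'S_2$ are equal.
They have the same number $t$ of terms.
If $t \geq 1$, their first terms $w_1$ and $w_1'$ have a common left descent $i$.
Replace these terms by $s_iw_1$ and $s_iw_1'$, and delete any term that becomes trivial.
Since $R(s_iw_1) \subseteq R(w_1)$, and likewise for $w_1'$, we obtain two elements
$\sigma_i^{-1}\beta$ and $\sigma_i^{-1}\beta'$ of $\calQ$.
The claim follows by induction on $\sum_p \ell(w_p)$.

Now let $\beta,\beta' \in \calP$ satisfy $\beta S_2 \cong \beta'S_2[p]$, where we may assume that $p \geq 0$.
We have $S_2[p] \cong \sigma_2^pS_2$.
The braid $\beta'\sigma_2^p$ is the element of $\calQ$ obtained by appending $p$ terms $s_2$ to $\beta'$.
By the claim, it is equal to $\beta$.
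The last term of $\beta$ is $s_1s_2$, so $p = 0$ and $\beta = \beta'$.
\end{proof}

Since $\|\beta S_2\| \leq \|\beta\|$, Theorem~\ref{thm:arcs} gives $P(k) = O(k^{2h-4})$.
By~\eqref{eq:NP}, the same bound holds for $N(k)$.

\subsubsection{Step 4: Existence of the Exponent}

Assume that $r \geq 3$.
If an element $\eta \in \calP$ has $f$ terms equal to $u$, then Lemma~\ref{lem:low} gives
\[2^f \leq m(\eta S_2) \leq \|\eta S_2\| \leq \|\eta\|.\]
Fix $k \geq 2$ such that $P(k) > 0$, and concatenate $p$ elements of $\calP$ of norm at most $k$.
The result $\eta$ has norm at most $k^p$, so it has at most $p\log_2k$ terms equal to $u$.
Each of the $p$ factors starts at one of these terms.
Hence $\eta$ arises from at most $\binom{\lfloor p\log_2k\rfloor}{p} \leq (e\log_2k)^p$ concatenations, and
\[P(k^p) \geq \left(\frac{P(k)}{e\log_2k}\right)^p.\]
Since $P$ is non-decreasing, letting $p \to \infty$ gives
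\[\liminf_{x \to \infty} \frac{\log P(x)}{\log x} \geq \frac{\log P(k) - \log(e\log_2k)}{\log k}.\]
Taking the upper limit in $k$ shows that $\log P(k)/\log k$ converges.
Its limit $\delta$ is at most $2h-4$ by Step~3, and~\eqref{eq:NP} gives $N(k) = k^{\delta+o(1)}$.
This proves Theorem~\ref{thm:braids}. \qed

\medskip

The Artin groups of Coxeter types $B_n$, $F_4$, $H_3$, $H_4$ and $I_2(m)$ embed in those of types
$A_{2n-1}$, $E_6$, $D_6$, $E_8$ and $A_{m-1}$ respectively~\cite{Cri}.
These embeddings preserve the Garside element and the Coxeter number.
With the restricted norm, the bound $O(k^{2h-4})$ thus holds in every irreducible Artin group of spherical type and rank at least two.

\subsection{Estimates for Arbitrary Graphs}

For the remaining graphs we have no finite conjugacy class to use, but Proposition~\ref{pro:determined} still applies.

\begin{theorem}\label{thm:general}
For every graph $\Gamma$ with $r$ vertices and every $k \geq 1$,
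there are at most $\exp\big((2^r+1)\,k^{r/(r+1)}\big)$ arcs of norm at most $k$.
\end{theorem}

\begin{proof}
It is enough to count rigid modules $M$ of dimension at most $k$.
Choose a real linear form $\theta$ whose values $\theta(\alpha_i)$ are linearly independent over $\QQ$.
The \emph{slope} of a non-zero module $Q$ is $\theta([Q])/\dim Q$.
Modules with equal slopes have proportional dimension vectors.

Let $0 = M_0 \subset \cdots \subset M_t = M$ be the Harder--Narasimhan filtration of $M$.
The quotients $Q_p = M_p/M_{p-1}$ are semistable with decreasing slopes, so $\Hom(M_{p-1},Q_p) = 0$.
By Lemma~\ref{lem:mukai}, all the modules $M_p$ and $Q_p$ are rigid.
In particular, $([Q_p],[Q_p]) = 2\hom(Q_p,Q_p) > 0$.

Let $T$ and $T'$ be stable modules with the same slope as $Q_p$.
Then $([T],[T']) > 0$.
By Theorem~\ref{thm:facts}(ii), there is a non-zero map between them, so they are isomorphic.
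Moreover, $([T],[T])$ is even and positive, so $\ext^1(T,T) = 2 - ([T],[T])$ vanishes.
Hence $Q_p$ is a direct sum of copies of $T$, and is determined by $[Q_p]$.
The order of the $Q_p$ is given by their slopes.
By Lemma~\ref{lem:unique}, $M$ is therefore determined by the set $\{[Q_1],\ldots,[Q_t]\} \subseteq \NN^r$.

Write $|v|$ for the sum of the entries of $v \in \NN^r$.
For $0 < \varepsilon \leq 1$, the number of sets of vectors with total size at most $k$ is at most
\[e^{\varepsilon k}\prod_{v \in \NN^r}\big(1+e^{-\varepsilon|v|}\big)
\leq \exp\big(\varepsilon k + (1-e^{-\varepsilon})^{-r}\big)
\leq \exp\big(\varepsilon k + (2/\varepsilon)^r\big).\]
We conclude by taking $\varepsilon = k^{-1/(r+1)}$.
\end{proof}

This proof shows that an arc is determined by its unordered Harder--Narasimhan multiplicities.
For arcs and for these stability conditions, it answers the question of~\cite{BDL} recalled in the introduction.

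\begin{corollary}\label{cor:boundary}
For every graph $\Gamma$, the series $\sum_X z^{\|X\|}$, summed over arcs,
is either rational or has the unit circle as a natural boundary.
In particular, it is holonomic only if it is rational.
\end{corollary}

\begin{proof}
The series has integer coefficients, and it converges in the open unit disk by Theorem~\ref{thm:general}.
The alternative is then the P\'olya--Carlson theorem~\cite{Car}.
A holonomic function has finitely many singularities.
\end{proof}

\subsection{Remaining Questions and Conjectures}

Outside types $A$ and $\widetilde A$, we have no matching lower bounds.
We have not determined which tuples of integers are the coordinates of an arc,
and the exponent $\delta$ may well be smaller than $2h-4$ in types $D$ and $E$.
Nor have we decided which case of Corollary~\ref{cor:boundary} occurs.
The totient that appears for three strands suggests the following answer.

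\begin{conjecture}
For every connected graph with at least two vertices, the generating function of arcs has the unit circle as a natural boundary.
\end{conjecture}

Finally, Theorem~\ref{thm:general} counts all rigid modules, and most of them should not come from arcs.
We expect that it can be greatly improved.

\begin{conjecture}
For every graph $\Gamma$, the number of arcs of norm at most $k$ is bounded by a polynomial in $k$.
\end{conjecture}

\end{document}
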